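\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathfrak R}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hf}{\mathcal H^f}
\newcommand{\one}{\mathbf 1}

\title[Divergence laws for limsup sets defined by rectangles]{Divergence laws for limsup sets defined by rectangles, with and without ubiquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a divergence law for limsup sets defined by rectangles, for the ambient measure and for Hausdorff measures, which assumes neither ubiquity nor any monotonicity or regularity of the side lengths. From it we obtain an explicit series condition on the side lengths that is necessary and sufficient for ubiquity to imply full measure. The theorem of Kleinbock and Wang is a special case.
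\end{abstract}

\maketitle

\section{Introduction}

Many sets in metric Diophantine approximation consist of the points lying close to infinitely many members of a family of resonant sets. Such a limsup set is small when a certain series converges. To show that it is large when the series diverges, one has to know how the resonant sets are distributed. The regular systems of Baker \& Schmidt \cite{BS} and the ubiquitous systems of Dodson, Rynne \& Vickers \cite{DRV} record this knowledge. For limsup sets defined by balls, Beresnevich, Dickinson \& Velani \cite{BDV} showed that ubiquity turns divergence into full measure, both for the ambient measure and for Hausdorff measures.

Weighted approximation leads to rectangles. The $n$th generation of resonant sets then has a big neighborhood $U_n$ with radii $\rho_n=(\rho_{n,1},\dots,\rho_{n,d})$ and a small neighborhood $E_n$ with radii $\psi_n=(\psi_{n,1},\dots,\psi_{n,d})$, and one studies $\W=\limsup E_n$. Precise definitions are given in \S\ref{fw}.

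\begin{dfn}[Ubiquity for rectangles \cite{WW,KW}]
A system of resonant sets is ubiquitous if there is $c_0>0$ such that every ball $B$ satisfies $\mu(B\cap U_n)\ge c_0\mu(B)$ for all large $n$.
\end{dfn}

We call $(\rho_n)$ \emph{regular} if there is $\lambda<1$ such that $\rho_{n+1,i}\le\lambda\rho_{n,i}$ for all $i$ and all large $n$, and likewise for $(\psi_n)$.

\begin{thm}[Kleinbock \& Wang \cite{KW}]\label{kw}
Suppose that the system is ubiquitous, that $(\psi_n)$ is decreasing with $\psi_n\le\rho_n$, and that one of $(\psi_n)$, $(\rho_n)$ is regular. Then
$$
\mu(\W)=1\quad\text{if}\quad\sum_{n\ge1}\prod_{i=1}^d\Big(\frac{\psi_{n,i}}{\rho_{n,i}}\Big)^{\delta_i(1-\kappa_i)}=\infty .
$$
\end{thm}

This has become the standard route to weighted theorems of Khintchine type, see for instance \cite{GHSW,BDY}. The Hausdorff theory grew out of the mass transference principle of Beresnevich \& Velani \cite{BV}. Wang \& Wu \cite{WW} obtained full Hausdorff measure at a critical exponent when all radii are fixed powers of one function, and their work was extended by He \cite{He1} and by Li, Liao, Velani, Wang \& Zorin \cite{LLVWZ}. These principles do not exploit a divergent series whose terms tend to zero. He \cite{He2} proved a law with such a series for rectangular shrinking targets in integer bases, and pointed out the lack of a general principle behind it.

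In this paper we first remove ubiquity. Theorem \ref{main} shows that it is enough for a suitably weighted sum of the indicator functions of the sets $U_n$ to diverge. For the ambient measure the conclusion holds at almost every point of divergence. We then determine exactly what ubiquity implies. For arbitrary sequences $(\rho_n)$ and $(\psi_n)$, Theorem \ref{crit} gives a series condition under which every ubiquitous system has full Hausdorff $f$-measure, and without which some ubiquitous system has measure zero. Since the shapes of the rectangles need not be ordered in any way, these results also reach multiplicative approximation.

\section{The Framework and Main Results}

\subsection{The Framework}\label{fw}
We work in the setting of \cite{KW}. For $i\in[d]=\{1,\dots,d\}$ let $X_i$ be a complete metric space with a Borel probability measure $\mu_i$ that is Ahlfors regular of exponent $\delta_i>0$. Thus $\mu_i(B(x,r))\asymp r^{\delta_i}$ for $0<r\le1$, and $X_i$ is compact. The product $X=\prod X_i$ carries the maximum metric and the measure $\mu=\prod\mu_i$. Fix $\kappa_i\in[0,1)$ and put
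$$
\delta=\delta_1+\dots+\delta_d,\qquad \tau_i=\delta_i(1-\kappa_i).
$$
We write $\Delta(Y,\epsilon)$ for the open $\epsilon$-neighborhood of $Y$. The data are as follows.
\begin{itemize}
\item A \emph{system} is a sequence of finite families $\{\R_\alpha\}_{\alpha\in J_n}$ of non-empty sets $\R_\alpha=\prod_i\R_{\alpha,i}\subset X$ having the $\kappa_i$-scaling property: uniformly in $\alpha$,
\begin{equation}\label{scal}
\mu_i\big(B(x,r)\cap\Delta(\R_{\alpha,i},\epsilon)\big)\asymp r^{\delta_i}(\epsilon/r)^{\tau_i}\qquad(x\in\R_{\alpha,i},\ 0<\epsilon\le r\le1).
\end{equation}
\item The radii $\rho_n,\psi_n\in(0,1]^d$ are arbitrary, except that $\rho_n\to0$. Their dyadic levels are
$$
a_{n,i}=\lceil-\log_2\rho_{n,i}\rceil,\qquad b_{n,i}=\lceil-\log_2\psi_{n,i}\rceil .
$$
\item $f$ is a dimension function with $r^{-\delta}f(r)$ non-increasing, normalized by $f(1)=1$. So $h(k)=2^{k\delta}f(2^{-k})$ is non-decreasing and $h(0)=1$. When $f(r)=r^\delta$, the Hausdorff measure $\Hf$ is comparable to $\mu$.
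\end{itemize}
Define
$$
U_n=\bigcup_{\alpha\in J_n}\prod_{i=1}^d\Delta(\R_{\alpha,i},\rho_{n,i}),\qquad
E_n=\bigcup_{\alpha\in J_n}\prod_{i=1}^d\Delta(\R_{\alpha,i},\psi_{n,i}),\qquad
\W=\limsup_{n\to\infty}E_n .
$$
In the notation of \cite{KW}, $\rho_n=\rho(u_n)$ and $\psi_n=\Psi(u_n)$. The set $\W(\Psi)$ considered there contains $\W$ when $\Psi$ is decreasing, and equals $\W$ when $\ell_n=u_n=n$. We say that $\W$ has \emph{full $\Hf$-measure} if $\Hf(B\cap\W)=\Hf(B)$ for every ball $B$.

For a non-empty set $A\subset[d]$ and an integer $k\ge0$, define a \emph{term} and its \emph{label} by
$$
t_n(A,k)=h(k)\prod_{i\in A}2^{\tau_i(a_{n,i}-b_{n,i}\wedge k)},\qquad
\sigma_n(A,k)=\big(A,k,(b_{n,i}\wedge k)_{i\in A}\big),
$$
where $\wedge$ denotes the minimum. With $r=2^{-k}$,
$$
t_n(A,k)\asymp\frac{f(r)}{r^\delta}\prod_{i\in A}\Big(\frac{\max\{\psi_{n,i},r\}}{\rho_{n,i}}\Big)^{\tau_i}.
$$
One should think of the term as the cost of covering $E_n$ by balls of radius $r$, using only the directions in $A$, when the resonant sets are as sparse as ubiquity allows. Generations with the same label may be able to share one cover.

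\subsection{A divergence law without ubiquity}

\begin{dfn}[Admissible weights]
A sequence $\theta_n\ge0$ is $f$-admissible if
\begin{equation}\label{adm}
\sup_{(A,k,c)}\ \sum_{n:\ \sigma_n(A,k)=(A,k,c)}\frac{\theta_n}{t_n(A,k)}<\infty .
\end{equation}
\end{dfn}

This condition does not involve the positions of the resonant sets. Our main result is the following.

\begin{thm}[Divergence law]\label{main}
Take any system and any $f$-admissible sequence $(\theta_n)$, and let
$$
\D=\Big\{x\in X:\sum_{n\ge1}\theta_n\one_{U_n}(x)=\infty\Big\}.
$$
\begin{enumerate}
\item If $f(r)=r^\delta$, then $\mu(\D\smallsetminus\W)=0$.
\item If $\mu(\D)=1$, then $\W$ has full $\Hf$-measure.
\end{enumerate}
\end{thm}

For regular $(\psi_n)$ it gives a pointwise form of Theorem \ref{kw}.

\begin{cor}\label{point}
Suppose that $(\psi_n)$ is regular. Then, for any system, $\W$ contains $\mu$-almost every $x$ such that
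\begin{equation}\label{pt}
\sum_{n:\ x\in U_n}\ \prod_{i=1}^d\min\Big\{1,\frac{\psi_{n,i}}{\rho_{n,i}}\Big\}^{\tau_i}=\infty .
\end{equation}
\end{cor}

\subsection{The exact law for ubiquitous systems}
Call a system \emph{weakly ubiquitous} if
$$
\liminf_{n\to\infty}\mu(Y\cap U_n)>0\quad\text{for every Borel set $Y$ with $\mu(Y)>0$}.
$$
A ubiquitous system is weakly ubiquitous, because the density theorem provides a ball $B$ with $\mu(B\smallsetminus Y)<c_0\mu(B)/2$.

Given numbers $t_n\geq 0$ with labels $\sigma_n$, their \emph{reduced sum} counts each label once:
$$
\sideset{}{^*}\sum_n t_n=\sum_\sigma\ \sup\{t_n:\sigma_n=\sigma\}.
$$

\begin{thm}[Series criterion]\label{crit}
For any $X$, $\kappa_i$, $(\rho_n)$, $(\psi_n)$ and $f$ as in \S\ref{fw}, the following are equivalent.
\begin{itemize}
\item[(a)] For every choice of non-empty sets $A_n\subset[d]$ and integers $k_n\ge0$,
$$
\sideset{}{^*}\sum_n t_n(A_n,k_n)=\infty,\qquad\text{the labels being }\sigma_n(A_n,k_n).
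$$
\item[(b)] There is an $f$-admissible sequence with $\sum\theta_n=\infty$.
\item[(c)] $\W$ has full $\Hf$-measure for every weakly ubiquitous system.
\item[(d)] $\Hf(\W)>0$ for every system such that $U_n=X$ for all $n$.
\end{itemize}
\end{thm}

For the ambient measure the integers $k_n$ drop out, and we get the optimal form of Theorem \ref{kw}.

\begin{cor}\label{amb}
Suppose that for every choice of non-empty sets $A_n\subset[d]$,
\begin{equation}\label{ambs}
\sideset{}{^*}\sum_n\ \prod_{i\in A_n}\Big(\frac{\psi_{n,i}}{\rho_{n,i}}\Big)^{\tau_i}=\infty,\qquad\text{the labels being }\big(A_n,(b_{n,i})_{i\in A_n}\big).
\end{equation}
Then $\mu(\W)=1$ for every weakly ubiquitous system. If \eqref{ambs} fails for some choice, then $\mu(\W)=0$ for some ubiquitous system.
\end{cor}

Under the regularity assumptions of \cite{KW}, a single series decides.

\begin{cor}\label{reg}
Suppose either that $(\rho_n)$ is regular, or that $(\psi_n)$ is regular and $f(r)=r^s$ with $0<s\le\delta$. Then conditions {\rm(a)--(d)} are equivalent to
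\begin{equation}\label{regs}
\sum_{n\ge1}\ \inf_{0<r\le1}\ \frac{f(r)}{r^\delta}\prod_{i=1}^d\min\Big\{1,\frac{\max\{\psi_{n,i},r\}}{\rho_{n,i}}\Big\}^{\tau_i}=\infty .
\end{equation}
\end{cor}

The case $f(r)=r^\delta$ contains Theorem \ref{kw}. For the shrinking targets and dimension functions treated in \cite{He2}, the series \eqref{regs} is equivalent to the one found there.

Our last result is an analogue of Gallagher's theorem \cite{Ga}. The possibility of a multiplicative theory of ubiquity was raised by Beresnevich, Haynes \& Velani \cite{BHV}. Here one has to combine many rectangles of equal volume and incomparable shapes, which Theorem \ref{kw} does not allow. Write $|a|=a_1+\dots+a_d$.

\begin{thm}\label{mult}
Let $(y_q)_{q\ge1}$ be a sequence in $[0,1]^d$. Suppose that for some $M\in\N$ and $\epsilon>0$ the sets
$$
U_a=\bigcup_{q\le M2^{|a|}}\prod_{i=1}^dB(y_{q,i},2^{-a_i}),\qquad a\in\N^d,\quad\max_ia_i\le(1+\epsilon)\min_ia_i,
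$$
listed in any order, satisfy the weak ubiquity condition. Let $\varphi:\N\to\mathbb R_+$ be non-increasing. Then the Lebesgue measure of
$$
\Big\{x\in[0,1]^d:\prod_{i=1}^d|x_i-y_{q,i}|<\varphi(q)\text{ for infinitely many }q\Big\}
$$
is zero if $\sum_q\varphi(q)(\log q)^{d-1}$ converges, and one if it diverges.
\end{thm}

By Lemma \ref{halton}, the Halton sequence satisfies the hypothesis.

\begin{rem}\rm
Weak ubiquity cannot be relaxed in Corollary \ref{amb}. Suppose that it fails for a set $Y$, and choose an infinite set $\mathcal N$ with $\sum_{n\in\mathcal N}\mu(Y\cap U_n)<\infty$. Let $\psi_n=\rho_n$ for $n\in\mathcal N$, and for the other $n$ take $\psi_n$ so small that $\mu(E_n)\le2^{-n}$. The terms of \eqref{ambs} with $n\in\mathcal N$ equal $1$ and carry infinitely many labels, yet $\mu(Y\cap\W)=0$. Compare the description of Borel--Cantelli sequences by Boshernitzan \& Chaika \cite{BC}.
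\end{rem}

\medskip
\noindent{\bf The Organization of the Paper.}
Theorem \ref{main} is proved in \S\ref{pf} and Theorem \ref{crit} in \S\ref{sc}. The corollaries are derived in \S\ref{co}, which also contains two examples. Theorem \ref{mult} is proved in \S\ref{mu}.

\medskip
We use the following notation.
\begin{itemize}
\item $u\ll v$ means that $u$ is at most a constant times $v$, and $u\asymp v$ means $u\ll v\ll u$. In \S\ref{pf} the constants depend only on $X$, the $\kappa_i$, and the bounds in \eqref{scal} and \eqref{adm}.
\item $\wedge$, $\vee$ and inequalities between vectors are understood coordinatewise.
\item $b_O=(b_i)_{i\in O}$ is the restriction of a vector $b$ to $O\subset[d]$.
\end{itemize}

\section{Proof of the Main Result}\label{pf}

Put $V_N=\bigcup_{n\ge N}E_n$. We shall construct a Frostman measure on $V_N$ as a weighted sum of normalized indicator functions of small rectangles. Instead of estimating pairwise overlaps, we damp each summand, at a bounded cost to its mass, until the sum obeys a pointwise bound.

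We use generalized dyadic cubes, see Christ \cite{Ch} and \cite[Theorem 2.1]{KRS}. After reindexing, the latter result gives nested finite Borel partitions of $X_i$, one for each level $k\ge0$, such that every member of level $k$ has diameter less than $2^{-k}$ and contains an open ball of radius $\gg2^{-k}$. We call the members \emph{cubes}, and regard the level as part of the cube. A cube of level $k$ has measure $\asymp2^{-k\delta_i}$, and a set of diameter $\ll2^{-k}$ meets $O(1)$ of them.

The boundary $Z$ of a cube is null. Indeed, let $Z_l$ be the union of the cubes of a large level $l$ that meet $Z$. Their inner balls miss $Z$, so $\mu_i(Z)\le(1-\eta)\mu_i(Z_l)$ for a fixed $\eta>0$, while $\mu_i(Z_l)\to\mu_i(Z)$.

A \emph{cell of shape $a$} is a product $R=\prod R_i$ of cubes of levels $a_i$. A cube of level $k$ in $X$ is a cell $Q$ of shape $(k,\dots,k)$, and we put
$$
\phi(Q)=h(k)\mu(Q)\asymp f(2^{-k}).
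$$
A \emph{step function} is a function that is constant on the cubes of some level. For $I\subset[d]$, the operator $\E^I_e$ averages each variable $x_i$, $i\in I$, over the cube of level $e_i$ containing it.

\begin{lem}\label{cells}
Fix $n$ and write $a=a_n$, $b=b_n$. There is a family $\F_n$ of cells of shape $a$ such that the sets $R^*=\prod_i\Delta(R_i,2^{2-a_i})$, $R\in\F_n$, cover $U_n$. Each $R\in\F_n$ has subsets $E_{R,i}\subset R_i$ with $\prod_iE_{R,i}\subset E_n$ and with the following properties. If $b_i\le a_i$, then $E_{R,i}=R_i$. If $a_i<b_i$, then $E_{R,i}$ is a non-empty union of cubes of level $b_i$, and the function
$$
v_{R,i}=\frac{\mu_i(R_i)}{\mu_i(E_{R,i})}\one_{E_{R,i}}
$$
satisfies
\begin{equation}\label{fro}
\E^{\{i\}}_ev_{R,i}\ll2^{\tau_i(e-a_i)}\one_{R_i}\qquad(a_i\le e\le b_i).
\end{equation}
\end{lem}

\begin{proof}
Given $x\in U_n$, choose $\alpha\in J_n$ and $z\in\R_\alpha$ with $z_i\in B(x_i,2^{1-a_i})$ for all $i$. If $b_i\le a_i$, let $R_i$ be the cube of level $a_i$ containing $z_i$. It lies in $\Delta(\R_{\alpha,i},\psi_{n,i})$.

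If $a_i<b_i$, let $G\subset\Delta(\R_{\alpha,i},2^{-b_i})$ be the union of the cubes of level $b_i$ that meet $\R_{\alpha,i}$. By \eqref{scal},
$$
\mu_i(G\cap Q)\ll2^{-\tau_i(b_i-e)}\mu_i(Q)\quad\text{for every cube $Q$ of level }e\le b_i .
$$
Consider the cubes of level $b_i$ that meet $\R_{\alpha,i}\cap B(z_i,2^{1-a_i})$. Their $2^{-b_i}$-neighborhoods cover $B(z_i,2^{-a_i})\cap\Delta(\R_{\alpha,i},2^{-b_i})$, so their total measure is $\gg2^{-a_i\delta_i}2^{-\tau_i(b_i-a_i)}$. Hence one of the $O(1)$ cubes $R_i$ of level $a_i$ that meet $B(z_i,2^{1-a_i})$ satisfies $\mu_i(G\cap R_i)\gg2^{-\tau_i(b_i-a_i)}\mu_i(R_i)$. Then $E_{R,i}=G\cap R_i$ satisfies \eqref{fro}.

We have found a cell $R$ with $x\in R^*$. Let $\F_n$ consist of all cells so obtained, each with one choice of the sets $E_{R,i}$.
\end{proof}

Cells from different families $\F_n$ are regarded as different. For $R\in\F_n$ we write $a_R,b_R,\theta_R$ for $a_n,b_n,\theta_n$. We put $v_{R,i}=\one_{R_i}$ if $b_{R,i}\le a_{R,i}$, and
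$$
v_R^I(x)=\prod_{i\in I}v_{R,i}(x_i)\prod_{i\notin I}\one_{R_i}(x_i)\qquad(I\subset[d]).
$$
Replacing $\theta_n$ by $\theta_n\wedge1$ preserves admissibility and the set $\D$, so we assume $\theta_n\le1$. The next lemma adapts the selection argument of C\'ordoba \& Fefferman \cite{CF}.

\begin{lem}\label{select}
Let $\Omega\subset X$ be open and $N\in\N$. There is a finite family $\F\subset\bigcup_{n\ge N}\F_n$ of cells contained in $\Omega$ such that $\sum_{R\in\F}\theta_R\mu(R)\gg\mu(\Omega\cap\D)$. Moreover, there are step functions $L_R\ge0$ with
$$
\sum_{R\in\F}\theta_R\one_R2^{-L_R}\le1,\qquad\int_R2^{L_R/2}\,d\mu\le3\mu(R).
$$
\end{lem}

\begin{proof}
Take a compact set $K\subset\Omega\cap\D$ with $\mu(K)\ge\mu(\Omega\cap\D)/2$. List the cells $R\in\bigcup_{n\ge N}\F_n$ for which $R^*$ meets $K$. After increasing $N$, they all lie in $\Omega$. Go through the list, let $Z_R$ be the sum of $\theta_{R'}\one_{R'}$ over the cells $R'$ accepted before $R$, and accept $R$ if $\int_RZ_R\,d\mu\le\mu(R)$. Let $Z$ be the sum of $\theta_R\one_R$ over all accepted cells.

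We claim that $\int Z\,d\mu\gg\mu(K)$. We may assume that the integral is finite. Then
$$
\int Z^2\,d\mu=\sum_{R\text{ accepted}}\theta_R\int_R(2Z_R+\theta_R)\,d\mu\le3\int Z\,d\mu .
$$
Since $\mu(R^*)\ll\mu(R)$, the sum of $\theta_R\one_{R^*}$ over the accepted cells is finite almost everywhere. The same sum over all listed cells is infinite on $K$. So almost every $x\in K$ lies in $R^*$ for a rejected $R$. At such a point $M_1\cdots M_dZ(x)\gg1$, where $M_i$ is the Hardy--Littlewood maximal operator in the variable $x_i$. These operators are bounded on $L^2$, because the $\mu_i$ are doubling. Thus $\mu(K)\ll\int Z^2\,d\mu$, which proves the claim.

Let $\F$ be a sufficiently long initial segment of the accepted cells, and put $L_R=2\log_2(1+Z_R+\theta_R)$. The integral bound is the acceptance rule. The pointwise bound follows by telescoping from $\theta_R2^{-L_R}\le(1+Z_R)^{-1}-(1+Z_R+\theta_R)^{-1}$.
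\end{proof}

We come to the damping lemma. Fix a finite family $\mathcal G\subset\bigcup_n\F_n$, numbers $\omega_R\ge0$ for $R\in\mathcal G$, and disjoint sets $P,C\subset[d]$ such that $a_{R,i}<b_{R,i}$ for all $R\in\mathcal G$ and $i\in P$. In the application a test cube will be smaller than $\psi_{n,i}$ for $i\in P$, and between $\psi_{n,i}$ and $\rho_{n,i}$ for $i\in C$. Put
$$
\ell_R=\max_{i\in C}a_{R,i}\quad(\ell_R=0\text{ if }C=\emptyset),\qquad
\omega_R^O=\omega_R\prod_{i\in O}2^{\tau_i(b_{R,i}-a_{R,i})}\quad(O\subset P).
$$
Write $x'\sim_kx$ if $x_i'=x_i$ for $i\notin C$, while $x'_i$ and $x_i$ lie in the same cube of level $k$ for $i\in C$. Let
$$
S_kg(x)=\sup_{x'\sim_kx}g(x').
$$
This is non-increasing in $k$. If $I\subset P$ and $k\ge\ell_R$, then $v_R^I$ is constant on each class of $\sim_k$.

Let $I,O\subset P$ be disjoint. For $z\in\prod_{i\in O\cup C}R_i$, let $\pi^I_{R,z}$ be the product probability measure whose $i$th factor is the point mass at $z_i$ for $i\in O\cup C$, the normalized restriction of $\mu_i$ to $E_{R,i}$ for $i\in I$, and the normalized restriction of $\mu_i$ to $R_i$ otherwise. We say that $T(I,O)$ holds if there are step functions $L_R=L_R^{I,O}\ge0$, $R\in\mathcal G$, such that
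\begin{gather}
\sum_{R:\ b_{R,O}=c,\ \ell_R\le k}\omega_R^O\,v_R^I\,S_k(2^{-L_R})\ll1\quad\text{on $X$, for all }c\in\Z^O,\ k\ge0,\label{T1}\\
\int L_R^q\,d\pi^I_{R,z}\ll_q1\quad\text{for all $R$, $z$ and }q\ge1.\label{T2}
\end{gather}

\begin{lem}[Damping]\label{damp}
Suppose that $T(\emptyset,O)$ holds for every $O\subset P$, with $L_R^{\emptyset,O}=0$ in case $C\ne\emptyset$. Then $T(I,O)$ holds for all disjoint $I,O\subset P$. The constants depend on those in the hypothesis, but not otherwise on $\mathcal G$ or on the $\omega_R$.
\end{lem}

\begin{proof}
We use induction on $|I|$. Fix $I\ne\emptyset$ and $O$. Cells with different values of $b_{R,O}$ do not interact in \eqref{T1}, so we assume that this value is the same for all cells.

\smallskip
{\em Step 1. A preliminary damping.}
Fix $R$ and write $a=a_R$, $b=b_R$. A vector $e\in\Z_{\ge0}^I$ determines
$$
I'=\{i\in I:e_i>b_i\},\qquad O'=\{i\in I:a_i<e_i\le b_i\},\qquad j=(b_i-e_i)_{i\in O'} .
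$$
Put $\|j\|=\sum_{i\in O'}\tau_ij_i$. When $I'\ne I$, the inductive hypothesis lets us define
$$
G_{R,e}=\E^I_{e\vee a}L_R^{I',O\cup O'},\qquad\text{and we set}\qquad
H_R=\sup_{e:\ I'\ne I}\big(G_{R,e}-\|j\|/2\big)_+ .
$$
Then $H_R$ is a step function. We show that it satisfies \eqref{T2}.

Fix $I',O',j$, and let $G$ be the supremum of the corresponding functions $G_{R,e}$. Only the coordinates $e_i>b_i$, $i\in I'$, affect these functions. For such $i$ the set $E_{R,i}$ is a union of cubes of level $b_i$. Doob's maximal inequality in each of these variables, followed by Jensen's inequality, gives for $q\ge2$
$$
\int G^q\,d\pi^I_{R,z}\ll_q\int\E^{I\smallsetminus I'}_{e\vee a}\big[(L_R^{I',O\cup O'})^q\big]\,d\pi^I_{R,z}.
$$
On the right, each variable $x_i$ with $i\in I\smallsetminus(I'\cup O')$ is averaged over all of $R_i$. So the right side is an average of the integrals $\int(L_R^{I',O\cup O'})^q\,d\pi^{I'}_{R,(z,z')}$ over points $z'\in\prod_{i\in O'}R_i$, and it is $\ll_q1$. Now use
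$$
(G-u)_+^q\le(1+G)^{q+d+1}(1+u)^{-d-1},\qquad u=\|j\|/2,
$$
and sum over $I',O',j$. This yields $\int H_R^q\,d\pi^I_{R,z}\ll_q1$.

\smallskip
{\em Step 2. Two bounds on averages.}
We claim that for all $e\in\Z^I_{\ge0}$ and $k\ge0$,
\begin{equation}\label{av1}
\E^I_e\Big[\sum_{\substack{R:\ \ell_R\le k,\\ b_{R,i}\ge e_i\text{ for some }i\in I}}\omega_R^O\,v_R^I\,S_k(2^{-H_R})\Big]\ll1,
\end{equation}
and that, if $C\ne\emptyset$,
\begin{equation}\label{av2}
\E^I_e\Big[\sum_{R:\ b_{R,I}\ge e}\omega_R^O\,v_R^I\Big]\ll1 .
\end{equation}
Take a cell $R$ occurring in either sum and use the notation of Step 1. Then $I'\neq I$. Write $L=L_R^{I',O\cup O'}$. By \eqref{fro},
\begin{equation}\label{av3}
\omega_R^O\,\E^I_{e\vee a}v_R^I\ll2^{-\|j\|}\,\omega_R^{O\cup O'}v_R^{I'} .
\end{equation}
By the definition of $H_R$ and Jensen's inequality,
$$
S_k(2^{-H_R})\le2^{\|j\|/2}\,S_k\E^I_{e\vee a}(2^{-L})\le2^{\|j\|/2}\,\E^I_{e\vee a}S_k(2^{-L}).
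$$
The operator $\E^I_{e\vee a}$ fixes $v_R^{I'}$, and $\E^I_e=\E^I_e\E^I_{e\vee a}$. Therefore
$$
\E^I_e\big[\omega_R^O\,v_R^I\,S_k(2^{-H_R})\big]\ll2^{-\|j\|/2}\,\E^I_e\big[\omega_R^{O\cup O'}v_R^{I'}S_k(2^{-L})\big].
$$
Cells with the same $I',O',j$ have the same $b_{R,O\cup O'}$. By $T(I',O\cup O')$ they contribute $\ll2^{-\|j\|/2}$ to \eqref{av1}, and summation over $I',O',j$ proves \eqref{av1}. In \eqref{av2} we have $I'=\emptyset$ and $L=0$. So \eqref{av2} follows in the same way from \eqref{av3} and $T(\emptyset,O\cup O')$, applied with $k\ge\max_R\ell_R$.

\smallskip
{\em Step 3. The final damping.}
Write $R\to R'$ in either of the following cases:
\begin{itemize}
\item[(i)] $\ell_{R'}\le\ell_R$, and $b_{R',i}\ge b_{R,i}$ for some $i\in I$;
\item[(ii)] $\ell_{R'}>\ell_R$, and $b_{R',i}\ge b_{R,i}$ for all $i\in I$.
\end{itemize}
Any two cells, equal or not, satisfy $R\to R'$ or $R'\to R$. Indeed, if $\ell_{R'}\le\ell_R$ and (i) fails, then $b_{R,i}>b_{R',i}$ for all $i\in I$, so $R'\to R$. Define
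$$
\Xi_R=\sum_{R'\text{ as in (i)}}\omega_{R'}^O\,v_{R'}^I\,S_{\ell_R}(2^{-H_{R'}})+\sum_{R'\text{ as in (ii)}}\omega_{R'}^O\,v_{R'}^I,\qquad
L_R^{I,O}=H_R+2\log_2(1+\Xi_R).
$$
The second sum is empty if $C=\emptyset$. So Step 2 with $e=b_{R,I}$ gives $\E^I_e\Xi_R\ll1$, and hence $\int\Xi_R\,d\pi^I_{R,z}\ll1$. Together with Step 1, this proves \eqref{T2}.

To prove \eqref{T1}, fix $x$ and $k$, and consider only cells with $\ell_R\le k$. Put
$$
p_R=\omega_R^O\,v_R^I(x)\,S_k(2^{-H_R})(x),\qquad s_R=\sum_{R':\ R\to R'}p_{R'} .
$$
If $x'\sim_kx$, then $v^I_{R'}(x')=v^I_{R'}(x)$ and $S_{\ell_R}(2^{-H_{R'}})(x')\ge S_k(2^{-H_{R'}})(x)$. Hence $\Xi_R(x')\ge s_R$, and the sum in \eqref{T1} is at most $\sum_Rp_R(1+s_R)^{-2}$. Let $m(u)=\sum_{s_R\le u}p_R$. Since every pair of cells is joined by an arrow,
$$
m(u)^2\le2\sum_{s_R\le u}p_Rs_R\le2u\,m(u).
$$
So $m(u)\le2u$, and
$$
\sum_R\frac{p_R}{(1+s_R)^2}=\int_0^\infty\frac{2m(u)}{(1+u)^3}\,du\le2 .
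$$
This completes the induction.
\end{proof}

\begin{pro}\label{content}
Let $\Omega\subset X$ be open and $N\in\N$. Every cover of $\Omega\cap V_N$ by cubes $Q$ satisfies $\sum\phi(Q)\gg\mu(\Omega\cap\D)$.
\end{pro}

\begin{proof}
Let $\F$ be given by Lemma \ref{select}.

\smallskip
{\em Step 1. Sorting the cells.}
Fix disjoint sets $P,C\subset[d]$. Let $\K_n$ be the set of integers $k\ge0$ for which
$$
P=\{i:a_{n,i}<b_{n,i}\le k\},\qquad C=\{i:a_{n,i}<k<b_{n,i}\},
$$
and put $\Lambda(k)=h(k)\prod_{i\in C}2^{-\tau_ik}$. If $\K_n\ne\emptyset$, then $\Lambda$ attains its minimum on $\K_n$ at some $k_n$, because either $\K_n$ is finite or $\Lambda=h$. For $g\in\Z$ let $\mathcal G_g$ consist of the cells $R\in\F\cap\F_n$ with $\K_n\ne\emptyset$ and $2^g\le\Lambda(k_n)<2^{g+1}$. Give them the weights
$$
\omega_R=2^{-g}\theta_R\prod_{i\in C}2^{-\tau_ia_{R,i}} .
$$

We check the hypothesis of Lemma \ref{damp} for $\mathcal G_g$. If $O=C=\emptyset$, then $g\ge0$ and $\omega_R\le\theta_R$, so $T(\emptyset,\emptyset)$ follows from Lemma \ref{select}. Now let $A=O\cup C\ne\emptyset$. Consider the indices $n$ that occur in $\mathcal G_g$ and have $b_{n,O}=c$, and let $k^*$ be the least of their $k_n$. For all of them, $b_{n,i}\le k^*$ when $i\in O$, and $b_{n,i}>k^*$ when $i\in C$. So they share the label $\sigma_n(A,k^*)$, and their cells satisfy
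$$
\omega_R^O=2^{-g}\Lambda(k^*)\frac{\theta_n}{t_n(A,k^*)}\le\frac{2\theta_n}{t_n(A,k^*)} .
$$
The cells of one family $\F_n$ are disjoint. Thus \eqref{adm} gives $T(\emptyset,O)$ with $L_R=0$.

\smallskip
{\em Step 2. The measure.}
Lemma \ref{damp} now provides functions $L_R$, $R\in\mathcal G_g$, as in $T(P,\emptyset)$. For such a cell let
$$
F=\{i\notin P\cup C:a_{R,i}<b_{R,i}\},\qquad\overline L_{R,P,C}=\E^F_{a_R}L_R .
$$
For cells that belong to no $\mathcal G_g$, put $\overline L_{R,P,C}=0$. Since $\E^F_{a_R}v_R^{[d]}=v_R^{P\cup C}$, it follows from \eqref{T2} that
$$
\int\overline L_{R,P,C}\,v_R^{[d]}\,d\mu=\int L_R\,v_R^{P\cup C}\,d\mu\ll\mu(R).
$$
Let $\overline L_R$ be the sum of $\overline L_{R,P,C}$ over all $3^d$ pairs $(P,C)$, and define
$$
d\nu=\sum_{R\in\F}\theta_R\,v_R^{[d]}\,2^{-\overline L_R}\,d\mu .
$$
This measure is carried by $\Omega\cap V_N$. As $\int v_R^{[d]}\,d\mu=\mu(R)$, Jensen's inequality gives
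$$
\nu(X)\gg\sum_{R\in\F}\theta_R\mu(R)\gg\mu(\Omega\cap\D).
$$

\smallskip
{\em Step 3. The measure of a cube.}
It remains to show that $\nu(Q)\ll\phi(Q)$ for a cube $Q$ of level $k$. For each $n$ there is exactly one pair $(P,C)$ with $k\in\K_n$. So we fix the pair and bound the contribution of the cells with $k\in\K_n$.

Let $R\in\mathcal G_g$ be such a cell. Then $\ell_R\le k$ and $2^g\le\Lambda(k)$. Also $k\le a_{R,i}$ for $i\in F$, so $\E^F_{a_R}$ fixes $\one_Q$. By Jensen's inequality, and then by \eqref{fro} in the directions $i\in C$,
\begin{align*}
\theta_R\int_Qv_R^{[d]}\,2^{-\overline L_R}\,d\mu
&\le\theta_R\int_Qv_R^{P\cup C}\,2^{-L_R}\,d\mu
\le\theta_R\int_Qv_R^{P\cup C}\,S_k(2^{-L_R})\,d\mu\\
&\ll2^g\prod_{i\in C}2^{\tau_ik}\int_Q\omega_R\,v_R^P\,S_k(2^{-L_R})\,d\mu .
\end{align*}
By \eqref{T1}, the last integrals sum to $\ll\mu(Q)$ for each $g$. Summing over the $g$ with $2^g\le\Lambda(k)$ gives a total of $\ll h(k)\mu(Q)$, as required.
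\end{proof}

Part (2) of the theorem will follow by passing from open sets of large content to their intersection. This idea comes from the large intersection theory of Falconer \cite{Fa} and He \cite{He1}; we give a direct argument.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Here $\phi=\mu$. Let $K\subset\D\smallsetminus V_N$ be compact and let $\Omega\supset K$ be open. The open set $\Omega\smallsetminus K$ is a disjoint union of cubes and contains $\Omega\cap V_N$. By Proposition \ref{content}, $\mu(\Omega\smallsetminus K)\gg\mu(K)$. Shrinking $\Omega$ gives $\mu(K)=0$. Hence $\mu(\D\smallsetminus V_N)=0$ for every $N$.

(2) If $h$ is bounded, then $(\theta_n)$ is $r^\delta$-admissible and $\Hf\asymp\mu$, so (1) applies. Assume that $h(k)\to\infty$.

Suppose that cubes $Q_1,Q_2,\dots$ with $\sum\phi(Q_l)<\infty$ cover $\Omega\cap V_N$, where $\Omega$ is open. Proposition \ref{content} shows that $\Omega\smallsetminus\bigcup_{l\le m}\overline{Q_l}$ has measure $\ll\sum_{l>m}\phi(Q_l)$. As boundaries are null, the cubes cover almost all of $\Omega$. Since $h$ is non-decreasing, we conclude:
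\begin{itemize}
\item[$(*)$] if $Q$ has level $k$, then every cover of $V_N\cap\operatorname{int}Q$ by cubes of level at least $k$ has total $\phi$-cost at least $\phi(Q)$.
\end{itemize}

By a subcube of $Q$ we mean a cube contained in $Q$ whose level is at least that of $Q$. We claim that every cover $\mathcal C$ of $Q_0\cap\W$ by subcubes of a cube $Q_0$ costs at least $\phi(Q_0)$. Suppose not. We may take the members of $\mathcal C$ to be disjoint. Let $\Sigma(Q)$ be the total cost of the members that are subcubes of $Q$. Call $Q$ \emph{light} if $\Sigma(Q)<\phi(Q)$ and $Q$ is not a subcube of a member of $\mathcal C$. Then $Q_0$ is light.

Let $Q$ be light and $N\in\N$. Partition the open set $V_N\cap\operatorname{int}Q$ into cubes $Q'$, of level greater than that of $Q$, whose closures lie in this set. Suppose that no $Q'$ is light. Replace each $Q'$ that is a subcube of a member of $\mathcal C$ by that member, which is a subcube of $Q$ because $Q$ is light. Every other $Q'$ has $\phi(Q')\le\Sigma(Q')$. After repetitions are removed, no member of $\mathcal C$ is counted twice. So we have a cover of cost at most $\Sigma(Q)<\phi(Q)$, contrary to $(*)$.

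Hence there are light cubes $Q_N$ of increasing levels with $\overline{Q_N}\subset Q_{N-1}\cap V_N$. Their common point lies in $Q_0\cap\W$, and so in a member of $\mathcal C$. For large $N$ the cube $Q_N$ is a subcube of that member. This contradiction proves the claim.

Finally, any ball $B$ contains a cube $Q$. For large $k$, apply the claim to each subcube of $Q$ of level $k$. It shows that every cover of $Q\cap\W$ by cubes of level at least $k$ costs at least $h(k)\mu(Q)$. A set of diameter $r\asymp2^{-l}$ is covered by $O(1)$ cubes of level $l$, each of cost $\ll f(r)$. Letting $k\to\infty$ gives $\Hf(B\cap\W)=\infty$.
\end{proof}

\section{The Series Criterion}\label{sc}

In this section we prove Theorem \ref{crit}. The implication (d)$\Rightarrow$(a) needs two constructions. The first gives substitutes for parallel affine subspaces.

\begin{lem}\label{leaves}
For each $i$ there are non-empty sets $\R_i(y)\subset X_i$, $y\in[0,1)$, satisfying \eqref{scal} uniformly, with the following property. For all $x\in X_i$ and $0<r\le1$, the set $\{y:x\in\Delta(\R_i(y),r)\}$ contains an interval of length $\gg r^{\tau_i}$.
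\end{lem}

\begin{proof}
If $\kappa_i>0$, choose $m$ such that every cube of level $k+m$ has at most the fraction $2^{-m\tau_i}$ of the measure of the cube of level $k$ containing it. This is possible since $\tau_i<\delta_i$. If $\kappa_i=0$, let $m=1$. We use only levels divisible by $m$.

We assign to each cube $Q$ a half-open rectangle $I_Q\times I'_Q\subset[0,1)^2$ of area $\mu_i(Q)$. At level $0$, cut the square into vertical strips. If $Q$ has level $k$, divide its rectangle among its subcubes of level $k+m$. Do this by cutting $I_Q$ if $\kappa_i=0$ or $|I_Q|\ge2^{-k\tau_i}$, and by cutting $I'_Q$ otherwise. Then
$$
|I_Q|\asymp2^{-k\tau_i},\qquad|I'_Q|\asymp2^{-k\kappa_i\delta_i}.
$$
This is clear for $\kappa_i=0$. For $\kappa_i>0$, follow the quantity $2^{k\tau_i}|I_Q|$ from one level to the next. If it is at least $1$, it does not grow and falls by at most a bounded factor. If it is less than $1$, it is multiplied by $2^{m\tau_i}$.

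Call $Q$ a \emph{$y$-cube} if $y\in I_Q$. Let $\R_i(y)$ be the set of points that lie in the closure of a $y$-cube of every level. If $Q$ is a $y$-cube of level $k$, the intervals $I'_{Q'}$ of its $y$-subcubes $Q'$ of level $l$ partition $I'_Q$. So there are $\asymp2^{(l-k)\kappa_i\delta_i}$ of them, and by compactness $\overline Q$ meets $\R_i(y)$. Taking $Q\ni x$ with $k$ least such that $2^{-k}\le r$, we get the required interval $I_Q$.

To check \eqref{scal}, let $x\in\R_i(y)$, and let $k\le l$ be least with $2^{-k}\le r$ and $2^{-l}\le\epsilon$. The set $B(x,r)\cap\Delta(\R_i(y),\epsilon)$ contains all $y$-cubes of level $l$ inside one $y$-cube of level $k$. It is covered by the $\epsilon$-neighborhoods of the $y$-cubes of level $l$ inside $O(1)$ cubes of level $k$. So its measure is $\asymp(r/\epsilon)^{\kappa_i\delta_i}\epsilon^{\delta_i}$.
\end{proof}

The second is a well-known property of the sequence of Halton \cite{Ha}. Let $p_i$ be the $i$th prime. If $q=\sum_l\varepsilon_lp_i^l$ in base $p_i$, put $y_{q,i}=\sum_l\varepsilon_lp_i^{-l-1}$.

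\begin{lem}\label{halton}
Every product of intervals in $[0,1]^d$ of volume $v>0$ contains a Halton point $y_q$ with $1\le q\ll1/v$.
\end{lem}

\begin{proof}
It contains a product of intervals $[u_ip_i^{-l_i},(u_i+1)p_i^{-l_i})$ with $u_i\in\Z$ and $\prod p_i^{l_i}\ll1/v$. By the Chinese remainder theorem, the $q$ for which $y_q$ lies in this product form a residue class modulo $\prod p_i^{l_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $\sigma_n(A,k)=\sigma=(A,k,c)$, then
$$
t_n(A,k)=m_{n,A}\gamma_\sigma,\qquad\text{where}\quad m_{n,A}=\prod_{i\in A}2^{\tau_ia_{n,i}},\quad\gamma_\sigma=h(k)\prod_{i\in A}2^{-\tau_ic_i}.
$$
Since $m_{n,A}\to\infty$, each label occurs only finitely often in a finite reduced sum.

\smallskip
(a)$\Rightarrow$(b). Let $M_N$ be the maximum of $\sum_{n\le N}\theta_n$ over the sequences $\theta_n\geq0$, supported on $n\le N$, for which the supremum in \eqref{adm} is at most $1$. If $M_N$ is unbounded, choose such sequences $\theta^{(l)}$ with sums at least $2^l$. Then $\sum_l2^{-l}\theta^{(l)}$ satisfies (b). We therefore assume that $M_N\le M$ for all $N$, and show that (a) fails.

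If $k>k'=\max_ic_i$, the constraint for $(A,k,c)$ follows from that for $(A,k',c)$. So $M_N$ is the value of a finite linear program, involving only the labels $\sigma_n(A,k)$ with $n\le N$ and $k\le\max_{i\in A}b_{n,i}$. By duality there are numbers $\xi_\sigma\ge0$, vanishing on all other labels, such that
$$
\sum_\sigma\gamma_\sigma\xi_\sigma\le M,\qquad\sum_{A}\frac1{m_{n,A}}\sum_k\xi_{\sigma_n(A,k)}\ge1\quad(n\le N).
$$
For each $n\le N$ choose $A_n$ with $\sum_k\xi_{\sigma_n(A_n,k)}\ge2^{-d}m_{n,A_n}$.

To the label $\sigma=(A,k,c)$ attach the interval
$$
I_\sigma=\Big(\sum_{l<k}\xi_{(A,l,c\wedge l)},\ \sum_{l\le k}\xi_{(A,l,c\wedge l)}\Big],
$$
which has length $\xi_\sigma$. The function $\Gamma=\sum_\sigma\gamma_\sigma\one_{I_\sigma}$ has integral at most $M$. So there are points $u_g\in(2^{g-1},2^g]$, $g\in\Z$, with $\sum_g2^{g-1}\Gamma(u_g)\le M$.

Given $n\le N$, take $g$ with $2^g\le2^{-d}m_{n,A_n}<2^{g+1}$. The intervals $I_{\sigma_n(A_n,k)}$, $k\ge0$, cover $(0,2^g]$. Choose $k_n$ such that $\sigma=\sigma_n(A_n,k_n)$ has $u_g\in I_\sigma$. Then $t_n(A_n,k_n)\le2^{d+g+1}\gamma_\sigma$, and so
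$$
\sideset{}{^*}\sum_{n\le N}t_n(A_n,k_n)\le\sum_g2^{d+g+1}\Gamma(u_g)\le2^{d+2}M .
$$
Since $\xi_\sigma>0$, we have $k_n\le\max_ib_{n,i}$. Thus $(A_n,k_n)$ ranges over a finite set independent of $N$. A diagonal argument gives one choice for all $n$ whose reduced sum is at most $2^{d+2}M$.

\smallskip
(b)$\Rightarrow$(c). If $\sum\theta_n\one_{U_n}$ were bounded on a set $Y$ of positive measure, then $\sum\theta_n\mu(Y\cap U_n)$ would converge, contrary to weak ubiquity. So $\mu(\D)=1$, and Theorem \ref{main} applies.

\smallskip
(c)$\Rightarrow$(d). This holds because $\Hf(X)>0$.

\smallskip
(d)$\Rightarrow$(a). Suppose that some choice $(A_n,k_n)$ has a finite reduced sum $\sum_\sigma t_\sigma$, where $t_\sigma$ is the largest term with label $\sigma$. Let the $n$th generation consist of the sets
$$
\prod_{i\in A_n}\R_i(y_{q,i})\times\prod_{i\notin A_n}\R_i(y_i'),\qquad1\le q\le Mm_{n,A_n},
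$$
where $(y_q)$ is the Halton sequence and the $y'_i$ run over a sufficiently fine finite grid. By Lemmas \ref{leaves} and \ref{halton}, a large constant $M$ ensures that $U_n=X$ for all $n$.

If $n$ has the label $\sigma=(A,k,c)$, then $E_n$ is contained in
$$
G_\sigma=\bigcup_{q\le Mt_\sigma/\gamma_\sigma}\big\{x:x_i\in\Delta(\R_i(y_{q,i}),2^{1-c_i})\text{ for all }i\in A\big\}.
$$
As $c_i\le k$, it follows from \eqref{scal} that the cubes of level $k$ meeting $G_\sigma$ have total measure
$$
\ll\frac{t_\sigma}{\gamma_\sigma}\prod_{i\in A}2^{-\tau_ic_i}=\frac{t_\sigma}{h(k)} .
$$
So their total $\phi$-cost is $\ll t_\sigma$. Every point of $\W$ lies in infinitely many $G_\sigma$, and $\sum t_\sigma<\infty$. Hence $\Hf(\W)=0$.
\end{proof}

\section{Consequences and Examples}\label{co}

We shall use twice the following observation. If $f(r)=r^\delta$ and $\sigma_n(A,k)=(A,k,c)$, then $b_{n,A}\ge c$ and
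\begin{equation}\label{id}
\prod_{i\in A}\Big(\frac{\psi_{n,i}}{\rho_{n,i}}\Big)^{\tau_i}\asymp t_n(A,k)\prod_{i\in A}2^{-\tau_i(b_{n,i}-c_i)} .
\end{equation}
The last product has a bounded sum over all vectors $b_{n,A}\ge c$. In particular, $(\theta_n)$ is $r^\delta$-admissible as soon as
\begin{equation}\label{adm2}
\sum_{n:\ b_{n,A}=b}\theta_n\prod_{i\in A}\Big(\frac{\rho_{n,i}}{\psi_{n,i}}\Big)^{\tau_i}\ll1\qquad\text{for all }A\ne\emptyset,\ b\in\Z^A .
\end{equation}

\begin{proof}[Proof of Corollary \ref{point}]
Let $\theta_n$ be the product in \eqref{pt}. Each summand in \eqref{adm2} is at most $1$, and there are $O(1)$ summands because $(\psi_n)$ is regular. Now apply Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{amb}]
We show that the hypothesis is equivalent to (a) for $f(r)=r^\delta$. Taking $k_n=\max_{i\in A_n}b_{n,i}$ in (a) gives \eqref{ambs}. Conversely, by \eqref{id} the sum in \eqref{ambs} is $\ll\sum^*_nt_n(A_n,k_n)$ for any integers $k_n$.
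\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}]
Let $t_n=\min_{A,k}t_n(A,k)$. The $n$th term of \eqref{regs} is $\asymp t_n\wedge1$, so \eqref{regs} means that $\sum t_n=\infty$. This clearly follows from (a).

Conversely, suppose that some choice has a finite reduced sum $\sum t_\sigma$. Discarding finitely many $n$, we may assume that all $t_\sigma<1$. It suffices to show that the sum of $t_n$ over the indices with a given label $\sigma=(A,k,c)$ is $\ll t_\sigma$.

If $(\rho_n)$ is regular, this holds because $t_n\le m_{n,A}\gamma_\sigma\le t_\sigma$ and $m_{n,A}\asymp\prod_{i\in A}\rho_{n,i}^{-\tau_i}$ grows geometrically.

Let $(\psi_n)$ be regular and $f(r)=r^s$. If some $c_i<k$, the label determines $b_{n,i}$, so only $O(1)$ indices carry it. Otherwise $l_n=\min_{i\in A}b_{n,i}\ge k$, and
$$
t_n(A,l)=m_{n,A}2^{-\eta l}\quad(l\le l_n),\qquad\text{where }\eta=s-\delta+\sum_{i\in A}\tau_i .
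$$
Since $t_\sigma<1\le m_{n,A}$, we have $\eta>0$. Then $t_n\le t_n(A,l_n)\le2^{-\eta(l_n-k)}t_\sigma$, and $l_n$ takes each value $O(1)$ times.
\end{proof}

\begin{rem}\rm
Proper subsets $A_n$ are needed in \eqref{ambs}, even for monotone radii whose products decay geometrically. Let $X=[0,1]^2$ and $\kappa_1=\kappa_2=0$. Split $\N$ into consecutive blocks of lengths $m^2$, and on the $m$th block put
$$
\rho_n=(2^{-m},2^{-n}),\qquad\psi_n=(m^{-2}2^{-m},2^{-n}).
$$
The choice $A_n=\{1,2\}$ gives the series of Theorem \ref{kw}, which diverges. The choice $A_n=\{1\}$ gives $\sum m^{-2}$. So some ubiquitous system has $\mu(\W)=0$.
\end{rem}

\begin{rem}\rm
Corollary \ref{point} fails if $(\rho_n)$ is regular in place of $(\psi_n)$. Let $X=[0,1]$ and $\kappa_1=0$. Choose $l_m\in\N$ with $\sum2^{-l_m}<\infty$ and $\sum l_m2^{-l_m}=\infty$, and put $g_m=l_1+\dots+l_{m-1}$. For $g_m<n\le g_{m+1}$ take the multiples of $2^{-g_m}$ as resonant points, with $\rho_n=2^{-n}$ and $\psi_n=2^{-g_{m+1}}$. Then $\W$ is null by the Borel--Cantelli lemma. On the other hand, the $m$th block contributes to \eqref{pt} at least
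$$
\sum_{j=1}^{l_m}2^{j-l_m}\one\{\text{the binary digits of $x$ in places $g_m+1,\dots,g_m+j$ vanish}\}.
$$
These functions are independent, are bounded by $2$, and have means $l_m2^{-l_m}$. So \eqref{pt} holds almost everywhere.
\end{rem}

\section{Multiplicative Approximation}\label{mu}

\begin{proof}[Proof of Theorem \ref{mult}]
For $0<\eta<1/2$ the set $\{x:\prod|x_i-y_{q,i}|<\eta\}$ has measure $\ll\eta(\log1/\eta)^{d-1}$. Taking $\eta=\max\{\varphi(q),q^{-2}\}$, we get the convergence case from the Borel--Cantelli lemma.

Suppose that the series diverges. By monotonicity, $\sum_tt^{d-1}2^t\varphi(M2^t)=\infty$. We choose a set $\mathcal T\subset\N$ and integers $l_t\ge0$ such that the numbers $w_t=2^{-dl_t}$, $t\in\mathcal T$, satisfy:
\begin{itemize}
\item $w_t\le2^t\varphi(M2^t)$ and $\sum_{t\in\mathcal T}t^{d-1}w_t=\infty$;
\item the sum of $t^{d-1}w_t$ over each block $2^m\le t<2^{m+1}$ is at most $1$;
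\item $l_t\ll\log t$, and $t\mapsto t+dl_t$ is injective on $\mathcal T$.
\end{itemize}
To achieve this, start from the numbers $2^t\varphi(M2^t)$. On each block where the sum exceeds $1$, scale them so that it equals $1$. Round them down to powers of $2^{-d}$, and discard those below $t^{-d-1}$. Among the $t$ with a common value of $t+dl_t$, keep only the largest; the others have geometrically smaller $w_t$. None of these operations destroys divergence.

We apply Theorem \ref{crit} with the following data:
\begin{itemize}
\item the generations are indexed by the vectors $a$ in the statement with $t=|a|\in\mathcal T$;
\item the resonant sets are the points $y_q$ with $q\le M2^t$, so $\tau_i=1$;
\item the radii are $\rho_{a,i}=2^{-a_i}$ and $\psi_{a,i}=2^{-a_i-l_t}$;
\item the weights are $\theta_a=w_t$.
\end{itemize}
For large $t$ there are $\asymp t^{d-1}$ vectors with $|a|=t$, so $\sum\theta_a=\infty$.

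We verify \eqref{adm2}. Put $p=d-|A|$, so that each summand equals $w_t^{p/d}$. If $p=0$, then $b$ determines $t+dl_t$, hence $t$ and $a$, and the sum is at most $1$. Let $p\ge1$. Since $a_i+l_t\asymp t$, the vector $b$ confines $t$ to a range $t\asymp T$. Each such $t$ accounts for $\ll T^{p-1}$ vectors $a$. By H\"older's inequality the sum is
$$
\ll T^{p-1}\sum_{t\asymp T}w_t^{p/d}\ll T^{p-1}\,T^{1-p/d}\Big(\sum_{t\asymp T}w_t\Big)^{p/d}\ll T^{p-p/d}\,\big(T^{1-d}\big)^{p/d}=1 .
$$

So (b) holds, and $\W$ has full Lebesgue measure. For $q\le M2^t$ we have $\prod_i\psi_{a,i}=2^{-t}w_t\le\varphi(q)$. As $\psi_a\to0$, every point of $\W$ other than the $y_q$ satisfies the required inequality for infinitely many $q$.
\end{proof}

\end{document}
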